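# Spin q-Whittaker polynomials without fusion or the Yang–Baxter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Wheeler proved that the skew spin $q$-Whittaker polynomials are symmetric and satisfy a skew Cauchy identity and a dual skew Cauchy identity. We give a short proof that relies on no earlier result. Its main computation is that a certain $2\times2$ matrix has equal row sums. This gives a first-order $q$-difference equation for the branching matrix. Symmetry then follows by linear algebra, and both Cauchy identities follow from symmetry. We also prove the integral formula, and extend the argument to the fully inhomogeneous Cauchy identity, whose known proof uses quantum affine algebras.

## 1. Introduction

### Definitions

Partitions are padded with zeros, and $\lambda'$ is the conjugate of $\lambda$. Put

$$[x,z]_k=\frac{(x-z)(x-zq)\cdots(x-zq^{k-1})}{(q;q)_k}\quad(k\ge0),\qquad [x,z]_k=0\quad(k<0).$$

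Thus $[1,z]_k=(z;q)_k/(q;q)_k$ and $[tx,tz]_k=t^k[x,z]_k$.

Given parameters $a,b_1,b_2,\dots$, we define two matrices indexed by partitions. The first is

$$U(x)_{\lambda\mu}=\frac1{c_\lambda}\prod_{i\ge1}[x,a]_{\lambda_i-\mu_i}\,[1,b_ix]_{\mu_i-\lambda_{i+1}},\qquad c_\lambda=\prod_{i\ge1}[1,ab_i]_{\lambda_i-\lambda_{i+1}}.\tag{1}$$

This entry vanishes unless $\lambda_1\ge\mu_1\ge\lambda_2\ge\cdots$. The second matrix has $T(x)_{\lambda\mu}=0$ unless every $\epsilon_i=\lambda_i-\mu_i$ is $0$ or $1$, in which case

$$T(x)_{\lambda\mu}=(-x)^{\epsilon_1}\prod_{i\ge1}w_{b_i}(\lambda_i-\lambda_{i+1};\epsilon_i,\epsilon_{i+1}),\qquad w_b(h;\epsilon,\delta)=\frac{(-x)^\delta-(-a)^\delta(bx)^{1-\epsilon}q^h}{1-bx}.\tag{2}$$

Now take $a=b_1=b_2=\cdots=-s$. The skew spin $q$-Whittaker polynomials, their duals, and the stable spin Hall–Littlewood functions are

$$\mathbb F_{\lambda/\mu}(x_1,\dots,x_m)=\big(U(x_m)\cdots U(x_1)\big)_{\lambda\mu},\qquad \mathbb F^*_{\lambda/\mu}=\frac{c_\lambda}{c_\mu}\,\mathbb F_{\lambda/\mu},$$

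$$\widetilde{\mathsf F}_{\lambda'/\mu'}(u_1,\dots,u_m)=\big(T(-u_m)\cdots T(-u_1)\big)_{\lambda\mu}.$$

These are the lattice definitions of [BW] written out. In a single lattice row, path conservation forces the edge to the left of column $i$ to carry $\lambda_i-\mu_i$ paths. So there is at most one configuration, and (1) or (2) is its weight. Stacking rows multiplies the matrices, which is the branching rule. The stability property is the evident fact that $U(-s)$ is the identity matrix.

### The theorem

**Theorem 1** (Borodin–Wheeler [BW, Corollary 5.8, Theorems 7.1 and 7.3]). *Let $|q|,|s|<1$.*

**(a)** *$\mathbb F_{\lambda/\mu}(x_1,\dots,x_m)$ is a symmetric polynomial.*

**(b)** *If all $|x_i|,|y_j|<1$, then for all partitions $\mu,\nu$,*

$$\sum_\lambda\mathbb F_{\lambda/\mu}(x_1,\dots,x_m)\,\mathbb F^*_{\lambda/\nu}(y_1,\dots,y_n)=\prod_{i,j}\Pi(x_i,y_j)\sum_\kappa\mathbb F_{\nu/\kappa}(x_1,\dots,x_m)\,\mathbb F^*_{\mu/\kappa}(y_1,\dots,y_n),$$

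*where the series converges absolutely and*

$$\Pi(x,y)=\frac{(-sx;q)_\infty(-sy;q)_\infty}{(s^2;q)_\infty(xy;q)_\infty}.$$

**(c)** *For all $\mu,\nu$, as rational functions,*

$$\sum_\lambda\widetilde{\mathsf F}_{\lambda'/\mu'}(u_1,\dots,u_m)\,\mathbb F^*_{\lambda/\nu}(y_1,\dots,y_n)=\prod_{i,j}\frac{1+u_iy_j}{1-su_i}\sum_\kappa\widetilde{\mathsf F}_{\nu'/\kappa'}(u_1,\dots,u_m)\,\mathbb F^*_{\mu/\kappa}(y_1,\dots,y_n).$$

The non-skew Cauchy identities for $\mathbb F_\lambda$ and both Pieri rules of [BW] are special cases.

### Previous proofs

The proof in [BW] starts from the Yang–Baxter equation of the higher spin six-vertex model and fuses $J$ rows. It quotes a ${}_4\phi_3$ formula for the fused weights and its factorization at a special point. It then uses a fused Yang–Baxter equation, sends the number of paths in one column to infinity, and continues analytically in $q^J$.

The later treatments that I know also rest on Yang–Baxter equations.

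- Bufetov, Mucciconi and Petrov [BMP, MP] work with the fused equations.
- Borodin and Korotkikh [BK] treat inhomogeneous parameters by deformed Yang–Baxter equations. They obtain a restricted Cauchy identity by fusion.
- Korotkikh [Ko] proves the fully inhomogeneous Cauchy identity using intertwiners of $U_q'(\widehat{\mathfrak{sl}}_2)$-modules. The recent paper [GK] works in the same framework.

### What is new

The statements are known, and the contribution is the proof. It has four steps.

1. One two-term identity, summed from the right and then from the left, gives $U(x)T(x)=U(qx)=T(x)U(x)$.
2. Hence the eigenvectors of the triangular matrix $U(x)$ are invariant under $x\mapsto qx$. They are rational in $x$, so they are constant. This gives (a).
3. Part (b) is part (a) in the variables $x$ and $1/y$, for a partition with a very long first row.
4. Part (c) is the quotient of (b) at $qx$ by (b) at $x$.

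No $R$-matrix, Yang–Baxter equation, fusion, hypergeometric transformation or representation theory is used. The only series we evaluate is the $q$-binomial series, and we prove that evaluation too.

Two of the steps adapt known ideas. Step 1 is a $TQ$-relation in the style of Baxter's propagation through a vertex [Ba]; see [PG, De, Ma], and [Kf] for $s=0$. In those works the commutativity of the $Q$-operators needs a separate argument, whereas here it follows from the $TQ$-relation itself. Step 3 resembles the way exchange relations are derived from commutativity for the Ruijsenaars system in [BDKK]. I have not found Step 2, or this route to Theorem 1, in the literature.

Sections 2–5 contain the whole proof of Theorem 1. Section 6 proves the integral formula of [BW], and Section 7 treats inhomogeneous parameters.

## 2. A q-difference equation

In Sections 2 and 3, $q,x,a,b_1,b_2,\dots$ are independent indeterminates. For every integer $k$,

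$$[x,a]_k-x[x,a]_{k-1}=[qx,a]_k,\qquad [x,a]_k-\frac aq[x,a]_{k-1}=q^{-k}[qx,a]_k.\tag{3}$$

This is trivial for $k\le0$. For $k\ge1$ it holds because

$$[x,a]_k:[x,a]_{k-1}:[qx,a]_k\;=\;(x-aq^{k-1}):(1-q^k):q^{k-1}(qx-a).$$

**Lemma 2.** *For all integers $k,l$, both rows of the $2\times2$ matrix*

$$M^b_{k,l}(\epsilon,\delta)=w_b(k+l+\epsilon-\delta;\epsilon,\delta)\,[x,a]_{k-\delta}\,[1,bx]_{l+\epsilon}\qquad(\epsilon,\delta\in\{0,1\})$$

*have sum $[qx,a]_k\,[1,bqx]_l$.*

*Proof.* Sum over $\delta$, applying the two identities (3) to the two terms in the numerator of $w_b$. The result is

$$[qx,a]_k\cdot[1,bx]_{l+\epsilon}\,\frac{1-(bx)^{1-\epsilon}q^{l+\epsilon}}{1-bx}.$$

For either value of $\epsilon$, the factor after the dot equals $(bqx;q)_l/(q;q)_l$ if $l\ge0$, and $0$ if $l<0$. ∎

**Proposition 3.** $\;U(x)T(x)=U(qx)=T(x)U(x)$.

*Proof.* Fix $\lambda,\mu$ and an index $p$ with $\lambda_p=\mu_p=0$. Put $k_i=\lambda_i-\mu_i$ and $l_i=\mu_i-\lambda_{i+1}$. In the two products, write the intermediate partition as $\nu=\mu+\epsilon$ and $\nu=\lambda-\epsilon$ respectively. In (4) and (5) below we may sum over all $\epsilon\in\{0,1\}^p$, since some bracket vanishes whenever $\nu$ is not a partition.

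For the first product, the definitions give

$$c_\lambda\big(U(x)T(x)\big)_{\lambda\mu}=\sum_\epsilon(-x)^{\epsilon_1}[x,a]_{k_1-\epsilon_1}\prod_{i=1}^{p-1}M^{b_i}_{k_{i+1},l_i}(\epsilon_i,\epsilon_{i+1}).\tag{4}$$

Sum over $\epsilon_p,\dots,\epsilon_2$ in this order using Lemma 2, and then over $\epsilon_1$ using (3). The result is $\prod_i[qx,a]_{k_i}[1,b_iqx]_{l_i}=c_\lambda U(qx)_{\lambda\mu}$.

For the second product, note that if $g,h\ge0$ and $h-g=\epsilon-\delta$, then

$$(-x)^\epsilon\,[1,ab]_h\,w_b(h;\epsilon,\delta)=(-x)^\delta\,[1,ab]_g\,w_b(g;\delta,\epsilon).$$

This is trivial for $\epsilon=\delta$. Otherwise it is the relation $(1-q^{j+1})[1,ab]_{j+1}=(1-abq^j)[1,ab]_j$ with $j=\min(g,h)$. Multiplying over all $i$ gives

$$c_\lambda T(x)_{\lambda\nu}=c_\nu\prod_iw_{b_i}(\nu_i-\nu_{i+1};\epsilon_{i+1},\epsilon_i).$$

Therefore, with $\epsilon_{p+1}=0$,

$$c_\lambda\big(T(x)U(x)\big)_{\lambda\mu}=\sum_\epsilon\prod_{i=1}^pM^{b_i}_{k_i,l_i}(\epsilon_{i+1},\epsilon_i).\tag{5}$$

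Sum over $\epsilon_1,\dots,\epsilon_p$ in this order using Lemma 2. The result is again $c_\lambda U(qx)_{\lambda\mu}$. ∎

## 3. Symmetry

Since $U(x)_{\lambda\mu}=0$ unless $\mu\subseteq\lambda$, we may restrict to partitions of size at most $N$, listed by increasing size. Then $U(x)$ is a finite lower triangular matrix over $K(x)$, where $K=\mathbb Q(q,a,b_1,b_2,\dots)$. Its diagonal part $\Delta(x)$ has entries

$$\Delta(x)_{\lambda\lambda}=\prod_i\frac{(b_ix;q)_{\lambda_i-\lambda_{i+1}}}{(ab_i;q)_{\lambda_i-\lambda_{i+1}}}.$$

These entries are distinct, because their zeros in $x$ determine $\lambda$. This is the purpose of the parameters $b_i$. So there is a unique lower unitriangular matrix $P(x)$ over $K(x)$ whose columns are eigenvectors of $U(x)$.

By Proposition 3, $U(qx)$ commutes with $U(x)$. Hence the columns of $P(x)$ are also eigenvectors of $U(qx)$, and uniqueness gives $P(qx)=P(x)$. A rational function invariant under $x\mapsto qx$ is constant, as its Laurent expansion at $0$ shows. Thus $U(x)=P\Delta(x)P^{-1}$ with $P$ independent of $x$, and so

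$$U(x)U(y)=U(y)U(x).\tag{6}$$

The denominators in (6) are products of factors $1-q^{j+1}$ and $1-ab_iq^j$ with $j\ge0$. We may therefore specialize (6) to $a=b_i=-s$ with $|q|,|s|<1$. This proves Theorem 1(a). ∎

## 4. The skew Cauchy identity

In Sections 4–6 we take $a=b_i=-s$ and $|q|,|s|<1$. Put $D(y)_{\nu\lambda}=\mathbb F^*_{\lambda/\nu}(y)$.

**Convergence.** Let $0<\rho<1$ and $|x|\le\rho$. Then $|[x,a]_k|\le C\rho^k$, because $\prod_j(1+|aq^j|/\rho)$ converges. Also $[1,z]_k\to(z;q)_\infty/(q;q)_\infty$ as $k\to\infty$, and this limit is nonzero for $|z|<1$. Hence, on partitions of bounded length,

$$|\mathbb F_{\lambda/\mu}(x)|,\ |\mathbb F^*_{\lambda/\mu}(x)|\le C'\rho^{|\lambda|-|\mu|}.$$

An entry of a finite product of matrices $U(x_i)$ and $D(y_j)$ is a sum over chains of partitions. Each step changes the length by at most one, so the lengths are bounded. The number of chains that add and remove $d$ boxes in total therefore grows polynomially in $d$. So all these sums converge absolutely when $|x_i|,|y_j|<1$.

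It now suffices to prove

$$D(y)U(x)=\Pi(x,y)\,U(x)D(y)\qquad(|x|,|y|<1).\tag{7}$$

Indeed, the left side of (b) is the $(\nu,\mu)$ entry of $D(y_1)\cdots D(y_n)U(x_m)\cdots U(x_1)$, and $mn$ applications of (7) turn it into the right side.

**Proof of (7).** For $N\ge\nu_1$ write $(N,\nu)=(N,\nu_1,\nu_2,\dots)$. Definition (1) gives

$$U(x)_{(N,\nu),(N-r,\kappa)}=\frac{[x,a]_r\,[1,ax]_{N-r-\nu_1}}{[1,a^2]_{N-\nu_1}}\,U(x)_{\nu\kappa},$$

$$y^N\,U(1/y)_{(N,\nu),\lambda}=\frac{[1,ay]_{N-\lambda_1}}{[1,a^2]_{N-\nu_1}}\,D(y)_{\nu\lambda}.$$

For the second formula, note that the subscripts $N-\lambda_1,\ \lambda_1-\nu_1,\ \nu_1-\lambda_2,\dots$ in (1) add up to $N$. Then use $y^k[1/y,a]_k=[1,ay]_k$ and $y^k[1,a/y]_k=[y,a]_k$.

Take the $((N,\nu),\mu)$ entry of $U(1/y)U(x)=U(x)U(1/y)$. Write the intermediate partition as $\lambda$ on the left and as $(N-r,\kappa)$ on the right. After multiplying by $y^N[1,a^2]_{N-\nu_1}$ we get

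$$\sum_\lambda[1,ay]_{N-\lambda_1}D(y)_{\nu\lambda}U(x)_{\lambda\mu}=\sum_\kappa U(x)_{\nu\kappa}D(y)_{\kappa\mu}\sum_{r=0}^{N-\kappa_1}y^r[x,a]_r\,\frac{[1,ax]_{N-r-\nu_1}[1,ay]_{N-r-\mu_1}}{[1,a^2]_{N-r-\kappa_1}}.\tag{8}$$

This is a polynomial identity, so it also holds at $y=0$.

Let $N\to\infty$. The factors that depend on $N$ are uniformly bounded and converge, so dominated convergence applies. Cancelling the nonzero factor $(ay;q)_\infty/(q;q)_\infty$ gives

$$D(y)U(x)=\frac{(ax;q)_\infty}{(a^2;q)_\infty}\,S(x)\;U(x)D(y),\qquad S(x)=\sum_{r\ge0}y^r[x,a]_r.$$

By (3), $S(qx)=(1-xy)S(x)$. Iterating gives $(xy;q)_\infty S(x)=S(0)$. Since $S(a)=1$, we get $S(x)=(ay;q)_\infty/(xy;q)_\infty$. This proves (7) and Theorem 1(b). ∎

## 5. The dual skew Cauchy identity

For $|x|,|y|<1$, relation (7) and Proposition 3 give

$$\Pi(x,y)\,U(x)D(y)T(x)=D(y)U(x)T(x)=D(y)U(qx)=\Pi(qx,y)\,U(x)T(x)D(y).$$

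The regrouping is legitimate. In the $(\nu,\mu)$ entry, the index to the left of $T(x)$ has length at most $\ell(\nu)+1$ and first part at most $\mu_1+1$, so it takes finitely many values.

The matrix $U(x)$ is triangular, with finite rows and nonzero diagonal, so we can cancel it on the left:

$$D(y)T(x)=\frac{\Pi(qx,y)}{\Pi(x,y)}\,T(x)D(y)=\frac{1-xy}{1+sx}\,T(x)D(y).$$

Apply this $mn$ times to the $(\nu,\mu)$ entry of $D(y_1)\cdots D(y_n)T(-u_m)\cdots T(-u_1)$. Every partition that occurs has length at most $\ell(\nu)+n$ and first part at most $\mu_1+m$. So all sums are finite, and we obtain (c) as an identity of rational functions. This completes the proof of Theorem 1. ∎

## 6. The integral formula

The remaining result of [BW] on these polynomials is derived there by fusing an integral formula for spin Hall–Littlewood functions. It can instead be checked directly against (1), by the method that Povolotsky [Po] and Corwin [Co] used for the $q$-Hahn process.

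We need one classical fact, the $q$-Pfaff–Saalschütz sum [GR, (II.12)]. With $\theta=\gamma/(\alpha\beta)$, it reads

$$\sum_{k=0}^h\frac{(q;q)_h}{(q;q)_k(q;q)_{h-k}}\,\theta^k(\alpha;q)_k(\beta;q)_k(\theta;q)_{h-k}(\gamma q^k;q)_{h-k}=(\gamma/\alpha;q)_h(\gamma/\beta;q)_h.\tag{9}$$

Let $\xi(u)=(u-s)/(1-su)$. Let $\mathcal C$ be a positively oriented simple contour with $0$, $s$ and $q\mathcal C$ inside and $1/s$ outside, for example the unit circle.

**Theorem 4** ([BW, Theorem 8.1]). *For any $L\ge\lambda_1$,*

$$\mathbb F_{\lambda/\varnothing}(x_1,\dots,x_m)=\oint_{\mathcal C^L}\prod_{i<j}\frac{u_i-u_j}{u_i-qu_j}\prod_{i=1}^L\xi(u_i)^{-\lambda'_i}\,\frac{\prod_{j=1}^m(1+u_ix_j)}{(1-su_i)^{m+1}}\,\frac{du_i}{2\pi\mathrm i\,u_i}.$$

*Proof.* By continuity we may assume that $q$, $s$ and the $x_j$ are nonzero. Call the integral $I^m_\lambda$. If $L>\lambda_1$, the only pole in $u_L$ inside $\mathcal C$ is at $0$, and taking its residue removes that variable. So $I^m_\lambda$ does not depend on $L$, and $I^m_\varnothing=1$.

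If $m=0$ and $\lambda\ne\varnothing$, the integrand is holomorphic in $u_1$ outside $\mathcal C$ and is $O(u_1^{-2})$. Hence $I^0_\lambda=0$. It remains to show that $I^m_\lambda=\sum_\mu U(x)_{\lambda\mu}I^{m-1}_\mu$, where $x=x_m$.

Fix $r\ge1$ and put $h=\lambda_r-\lambda_{r+1}$. Let $v_1,\dots,v_h$ be the consecutive variables $u_i$ with $\lambda'_i=r$. Replace the factor $\prod_i(1+xv_i)$ of the integrand by a polynomial $f$ of degree at most one in each $v_i$.

If $f$ is $v_i-qv_{i+1}$ times a monomial in the other variables, the integrand is antisymmetric in $v_i,v_{i+1}$, so the integral vanishes. Modulo such polynomials, any $f$ is a combination of the monomials $v_{h-d+1}\cdots v_h$ with $0\le d\le h$. The coefficients can be read off from the restriction of $f$ to the line $v_i=zq^{h-i}$. So the integral depends only on this restriction.

On that line,

$$\prod_{i=1}^h(1+xv_i)=\sum_{k=0}^h\frac{[x,a]_k[1,ax]_{h-k}}{[1,a^2]_h}\prod_{i\le h-k}(1-sv_i)\prod_{i>h-k}(v_i-s),$$

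by (9) with $(\alpha,\beta,\gamma)=(-s/x,\,z/s,\,sz)$. Under the integral we may therefore replace

$$\prod_{i=1}^h\frac{1+xv_i}{1-sv_i}\qquad\text{by}\qquad\sum_{k=0}^h\frac{[x,a]_k[1,ax]_{h-k}}{[1,a^2]_h}\;\xi(v_{h-k+1})\cdots\xi(v_h).$$

The $k$th term shortens the last $k$ columns of height $r$ by one box. That is, it replaces $\lambda_r$ by $\mu_r=\lambda_r-k$, and its coefficient is the $r$th factor of $U(x)_{\lambda\mu}$. Doing this for each $r$ in turn gives the recursion. ∎

## 7. Inhomogeneous parameters

Let $A=(a_1,a_2,\dots)$ and $B=(b_1,b_2,\dots)$, and let $\tau$ delete the first term of a sequence. Define $U_{A,B}$, $T_{A,B}$ and $c_\lambda(A,B)$ by (1) and (2), with $a_i$ in place of $a$ in the $i$th factor. In the normalization of [Mu], the polynomials of [BK] are

$$\mathbb F_{\lambda/\mu}(x_1,\dots,x_m\mid A,B)=\big(U_{A,B}(x_m)\,U_{\tau A,B}(x_{m-1})\cdots U_{\tau^{m-1}A,B}(x_1)\big)_{\lambda\mu}.$$

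Put $D_{A,B}(y)_{\nu\lambda}=U_{B,A}(y)_{\lambda\nu}\,c_\lambda(A,B)/c_\nu(A,\tau B)$.

**Theorem 5.** *If $q,x,y$ and all $a_i,b_i$ lie in the open unit disc, then*

$$U_{A,B}(x)\,U_{\tau A,B}(y)=U_{A,B}(y)\,U_{\tau A,B}(x),\tag{10}$$

$$D_{A,B}(y)\,U_{A,B}(x)=\frac{(a_1y;q)_\infty(b_1x;q)_\infty}{(a_1b_1;q)_\infty(xy;q)_\infty}\;U_{A,\tau B}(x)\,D_{\tau A,B}(y).\tag{11}$$

*Proof.* For (10) we work with indeterminates and omit $B$ from the notation. The $i$th factor of (4) now has parameters $(a_{i+1},b_i)$, and the $i$th factor of (5) has parameters $(a_i,b_i)$. So the proof of Proposition 3 gives

$$U_A(x)T_{\tau A}(x)=U_A(qx)=T_A(x)U_A(x).\tag{12}$$

Restrict to partitions of size at most $N$. Then (10) involves only $a_1,\dots,a_{N+1}$, so we may assume that $A$ is eventually constant. Let $\Delta_A(x)$ be the diagonal part of $U_A(x)$. We claim that there are unitriangular matrices $P_A$, independent of $x$, such that

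$$U_A(x)=P_A\,\Delta_A(x)\,P_{\tau A}^{-1}.$$

For constant $A$ this was proved in Section 3. Suppose it holds for $\tau A$. Then $P_{\tau A}$ diagonalizes $T_{\tau A}(x)=U_{\tau A}(qx)U_{\tau A}(x)^{-1}$. By the first equality in (12), the columns of $U_A(qx)P_{\tau A}$ are proportional to those of $U_A(x)P_{\tau A}$. So the unitriangular matrix $U_A(x)P_{\tau A}\Delta_A(x)^{-1}$ is invariant under $x\mapsto qx$, and hence is a constant $P_A$. This proves the claim. Since $\Delta_A(x)\Delta_{\tau A}(y)$ is symmetric in $x$ and $y$, (10) follows as a polynomial identity in $x,y$.

For (11), apply (10) to the sequence $(0,a_1,a_2,\dots)$ and the variables $1/y$ and $x$. The computation that gave (8) now gives

$$\begin{aligned}&\sum_\lambda[1,0]_{N-\lambda_1}D_{A,B}(y)_{\nu\lambda}U_{A,B}(x)_{\lambda\mu}\\&\quad=\sum_\kappa U_{A,\tau B}(x)_{\nu\kappa}D_{\tau A,B}(y)_{\kappa\mu}\sum_{r=0}^{N-\kappa_1}y^r[x,0]_r\frac{[1,b_1x]_{N-r-\nu_1}[1,a_1y]_{N-r-\mu_1}}{[1,a_1b_1]_{N-r-\kappa_1}}.\end{aligned}$$

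The bounds of Section 4 still apply, because only finitely many $a_i,b_i$ occur. Let $N\to\infty$ and use $\sum_ry^r[x,0]_r=1/(xy;q)_\infty$. ∎

Relation (10) is the symmetry theorem of [BK]. Applying (11) $mn$ times, as in Section 4, gives the inhomogeneous skew Cauchy identity. Its $(\varnothing,\varnothing)$ entry is the identity of [Ko, Theorem B]:

$$\sum_\lambda c_\lambda(A,B)\,\mathbb F_\lambda(x_1,\dots,x_m\mid A,B)\,\mathbb F_\lambda(y_1,\dots,y_n\mid B,A)=\prod_{i=1}^m\prod_{j=1}^n\frac{(a_iy_j;q)_\infty(b_jx_i;q)_\infty}{(a_ib_j;q)_\infty(x_iy_j;q)_\infty}.$$
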